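\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\FMod}{\mathbf{FMod}}
\newcommand{\Coh}{\mathbf{Coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
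\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\id}{id}

\title[The representation type of homogeneous ACM bundles]{The representation type of homogeneous arithmetically Cohen-Macaulay bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the representation type of the category of homogeneous arithmetically Cohen-Macaulay (ACM) bundles on every polarized rational homogeneous variety. It is finite for projective spaces, quadrics, rational normal curves and the Veronese surface, countable for one quartic scroll, and wild in all other cases. More generally, every smooth ACM variety of wild Cohen-Macaulay type carries a wild family of ACM bundles, each of which is invariant under all projective automorphisms of the variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
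\tableofcontents

\section{Introduction}

By a theorem of Horrocks \cite{Hor}, a vector bundle on $\PP^m$ with no intermediate cohomology in any twist is a sum of line bundles. On a smooth quadric one has to add only the twists of the spinor bundles \cite{Kno}. Bundles with this vanishing property are called arithmetically Cohen-Macaulay (ACM). In both examples they are all \emph{homogeneous}: writing the variety as $G/P$, with $G$ semisimple and $P$ parabolic, one has $g^*\cE\simeq\cE$ for every $g\in G$.

On most other varieties no such list can exist. Eisenbud and Herzog \cite{EHe} found the few ACM varieties with finitely many indecomposable ACM sheaves up to twist, and Faenzi and Pons-Llopis \cite{FP} proved that, apart from these and a short list of tame cases, reduced ACM varieties of positive dimension are of wild type. Almost all rational homogeneous varieties fall in the wild class.

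On $G/P$, attention has therefore turned to the homogeneous ACM bundles. Costa and Mir\'o-Roig \cite{CM} classified the \emph{irreducible} ones on Grassmannians, that is, those induced by irreducible representations of $P$. Their work was extended to isotropic and exceptional Grassmannians in \cite{DFR,FNR,Nak}, and to higher Picard rank by Fang \cite{Fan}. The outcome is always a finite list, up to twist. However $P$ is not reductive, and an indecomposable homogeneous bundle need not be irreducible. Arbitrary homogeneous bundles are described by quivers with relations \cite{Hil,OR}, but it is hard to read the ACM condition on these quivers. To our knowledge, it has remained open for which $G/P$ all homogeneous ACM bundles can be classified. We settle this question.

\begin{thm*}
Let $X=G/P$ be a rational homogeneous variety of positive dimension, embedded by the complete linear system of an ample line bundle. Then exactly one of the following holds.
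\begin{enumerate}[label=\rm(\roman*)]
\item $X$ is a linear space, a quadric, a rational normal curve or the Veronese surface in $\PP^5$. Up to twist, there are finitely many indecomposable homogeneous ACM bundles.
\item $X$ is $\PP^1\times\PP^1$ embedded in $\PP^5$ as a quartic scroll. Up to twist, there are infinitely many indecomposable homogeneous ACM bundles, but finitely many of each rank.
\item The homogeneous ACM bundles on $X$ form a wild category. In particular, there are families of arbitrarily large dimension of pairwise non-isomorphic indecomposable homogeneous ACM bundles.
\end{enumerate}
\end{thm*}

Wildness means here that the finite-dimensional modules over a free algebra in two variables admit a representation embedding into the category in question, where we disregard direct summands which are twists of the canonical bundle. See Definition \ref{wild}. The base field $\bk$ is algebraically closed of characteristic zero throughout.

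Transitivity of the action turns out to be irrelevant, and so does reductivity of the group. For $X\subset\PP^n$, write $\Lin(X)\subset\PGL_{n+1}$ for the group of all projective automorphisms of $X$. The theorem above is deduced from the following one, which also applies, for instance, to torus-invariant bundles on smooth ACM toric varieties.

\begin{THM}\label{general}
Let $X\subset\PP^n$ be a smooth non-degenerate ACM variety of positive dimension and let $G$ be any subgroup of $\Lin(X)$. The $G$-invariant ACM bundles on $X$ form a wild category if and only if $X$ is none of the following: a linear space, a quadric, a rational or elliptic normal curve, the Veronese surface in $\PP^5$, a rational normal surface scroll of degree $3$ or $4$.
\end{THM}

For trivial $G$ this is contained in the main theorem of \cite{FP}, which is the closest earlier result. So the content of Theorem \ref{general} is that no amount of symmetry makes a wild variety tame. Outside minimal degree, the families of \cite{FP} are built on a general linear section of $X$, and they have no reason to be invariant. Even when a family is preserved by $G$ as a whole, its general member is moved, whereas we need every member to be fixed.

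\medskip

The proof deals with these two difficulties separately. The second one is a matter of linear algebra. In Theorem \ref{kronecker} we show that, if $W$ is a vector space of dimension at least $3$, then the Kronecker quiver with space of arrows $W$ has a wild family of representations, each of which is invariant under the whole of $\GL(W)$. Consequently, when $W$ is a space of extensions between two invariant sheaves, we obtain invariant sheaves without knowing anything about the action of $G$ on $W$.

For the first difficulty we need such a space $W$ which depends on no choice. Theorem \ref{syzygy} provides it, starting from the canonical dual $N$ of a syzygy of the residue field of the coordinate ring. There are two cases. If the canonical module is generated in low degrees, we use extensions of $N(1)$ by $N$. In the borderline case, which includes del Pezzo varieties and many homogeneous surfaces, we use a distinguished space of self-extensions of $N$. Syzygies of modules of finite length were used to prove wildness by Drozd and Tovpyha \cite{DT}. The device of recovering a module from the dual of its syzygy, by discarding the elements of low degree, is taken from \cite[\S 4]{FP}.

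Varieties of minimal degree are treated in \S\ref{minimal}. In \S\ref{higher} we check that Theorem \ref{syzygy} applies to all other varieties of dimension at least two, and we complete the proofs.

\medskip

Our bundles are in general neither stable nor Ulrich. Since irreducible homogeneous Ulrich bundles are rare (see \cite{LP,Fan}), the following question remains.

\begin{prob}
Which rational homogeneous varieties carry homogeneous Ulrich bundles, and when do these form a wild category?
\end{prob}

\section{Invariantly wild varieties}

\subsection{ACM sheaves and group actions}

Let $X\subset\PP^n$ be an integral non-degenerate variety of dimension $m\ge1$, with homogeneous coordinate ring $R$. We assume that $X$ is ACM, that is, $R$ is Cohen-Macaulay. An \emph{ACM sheaf} is the sheafification of a graded maximal Cohen-Macaulay (MCM) $R$-module. Sheafification is an equivalence between graded MCM modules, with morphisms of degree zero, and ACM sheaves. The Krull-Schmidt theorem holds in these categories. If $X$ is smooth, the ACM sheaves are the vector bundles $\cE$ such that $\HH^i(X,\cE(t))=0$ for $0<i<m$ and all $t$.

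Given a subgroup $G\subset\Lin(X)$, a sheaf $\cE$ is \emph{$G$-invariant} if $g^*\cE\simeq\cE$ for all $g\in G$. The twists $\omega_X(t)$ of the dualizing sheaf are ACM and $\Lin(X)$-invariant. An object of a $\bk$-linear category is called \emph{simple} if its endomorphism algebra is $\bk$.

\subsection{Wildness}

Put $\Sigma=\bk\langle x,y\rangle$ and let $\FMod_\Sigma$ be the category of finite-dimensional $\Sigma$-modules. A \emph{representation embedding} is an exact $\bk$-linear functor which preserves indecomposability and sends non-isomorphic objects to non-isomorphic objects.

\begin{dfn}\label{wild}
We say that $X$ is \emph{$G$-wild}, or that its $G$-invariant ACM sheaves form a wild category, if there is an exact $\bk$-linear functor $\Psi:\FMod_\Sigma\to\Coh_X$, all of whose values are $G$-invariant ACM sheaves, such that:
\begin{enumerate}[label=\alph*)]
\item for $Z$ indecomposable, $\Psi(Z)=\cE_Z\oplus\cL_Z$, where $\cE_Z$ is indecomposable and $\cL_Z$ is a direct sum, possibly empty, of twists of $\omega_X$;
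\item $\cE_Z\simeq\cE_{Z'}$ implies $Z\simeq Z'$;
\item for each $r$, the sheaves $\Psi(Z)$ with $Z=(\bk^r,x,y)$ are the fibres of a flat family over the space of pairs of $r\times r$ matrices.
\end{enumerate}
\end{dfn}

By the Krull-Schmidt theorem each $\cE_Z$ is again $G$-invariant. The summands $\cL_Z$ do not affect the usual geometric consequence of wildness.

\begin{lem}\label{families}
If $X$ is $G$-wild, it carries flat families of arbitrarily large dimension of pairwise non-isomorphic, indecomposable, $G$-invariant ACM sheaves.
\end{lem}

\begin{proof}
Fix $x=\mathrm{diag}(1,\dots,r)$ and let $T$ be the affine space of matrices $y$ with $y_{i,i+1}=1$ for all $i<r$. A morphism between two of the resulting modules commutes with $x$, so it is diagonal, and then it is scalar by the condition on $y$. Hence $T$ parametrizes pairwise non-isomorphic indecomposable modules. Its dimension is $r^2-r+1$.

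Consider the flat family given by $\Psi$ over $T$. Since $h^0$ and $h^m$ are bounded on its fibres, only finitely many twists $\omega_X(t)$ occur as their direct summands. The multiplicity of $\omega_X(t)$ as a summand of a sheaf $\cF$ is the rank of the composition pairing
\[
\Hom(\omega_X(t),\cF)\times\Hom(\cF,\omega_X(t))\to\bk.
\]
Over a dense open subset of $T$, the relative Hom sheaves are free and commute with base change, and the pairing has constant rank. So, after shrinking $T$, all these summands can be split off from the family. The remaining fibre at $Z$ is $\cE_Z$, unless $\cE_Z$ is itself a twist of $\omega_X$. By b) this happens at finitely many points, which we remove.
\end{proof}

\section{Invariant wildness from extensions}

\subsection{Kronecker modules and extensions}\label{functor}

Let $W$ be a finite-dimensional vector space. A \emph{Kronecker $W$-module} $M$ consists of two finite-dimensional spaces $M_0$, $M_1$ and a tensor $\mu\in\Hom(M_0,M_1)\otimes W$. These modules form an abelian category $\Rep_W$. We may regard $\mu$ as either of the maps
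\[
W^*\otimes M_0\to M_1,\qquad M_0\to M_1\otimes W,
\]
and we call $M$ \emph{reduced} if the first is surjective and the second is injective. Extensions of reduced modules are reduced. For $\gamma\in\GL(W)$ we denote by $\gamma M$ the module with tensor $(\id\otimes\gamma)\mu$.

Let $A$, $B$ be objects of a $\bk$-linear abelian category, and let $W\subset\Ext^1(B,A)$ be a finite-dimensional subspace. Fix a universal extension
\[
0\to A\otimes W^*\to Q\to B\to0.
\]
Tensoring it with $M_0$ and pushing out along $W^*\otimes M_0\to M_1$, we get an exact sequence, functorial in $M$ and with class $\mu$:
\begin{equation}\label{ext}
0\to A\otimes M_1\xrightarrow{\ i\ }\Phi(M)\xrightarrow{\ p\ }B\otimes M_0\to0.
\end{equation}
The functor $\Phi$ is exact. For a second module $M'$ we use the letters $\mu'$, $i'$, $p'$. When $A$ and $B$ are coherent sheaves, the objects $\Phi(M)$ with $M_0$ and $M_1$ fixed form a flat family over the space of tensors $\mu$.

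\begin{lem}\label{transport}
Let $\sigma$ be a $\bk$-linear autoequivalence. Suppose given isomorphisms $\sigma A\simeq A$ and $\sigma B\simeq B$ such that the induced automorphism of $\Ext^1(B,A)$ restricts to an element $\gamma\in\GL(W)$. Then $\sigma\Phi(M)\simeq\Phi(\gamma M)$ for all $M$.
\end{lem}

\begin{proof}
Applying $\sigma$ to \eqref{ext} gives an extension of $B\otimes M_0$ by $A\otimes M_1$ whose class is $(\id\otimes\gamma)\mu$.
\end{proof}

The next statement is a variant of the criterion of \cite[\S 3]{FP}; see also \cite{DG}. We give the proof because we also need it outside categories of sheaves.

\begin{prop}\label{embedding}
Assume that $A$ and $B$ are simple.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\Hom(A,B)=0$, then $\Phi$ is a representation embedding.
\item If $A=B$, then the restriction of $\Phi$ to reduced modules is a representation embedding.
\end{enumerate}
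\end{prop}

\begin{proof}
Let $f:\Phi(M)\to\Phi(M')$ be a morphism. We claim that $p'fi=0$. This is clear in case (i). In case (ii) we have $p'fi=\id_B\otimes\delta$ for some linear map $\delta:M_1\to M'_0$. This morphism lifts to $\Phi(M')$, so $\mu'\delta=0$. Since $M'_0\to M'_1\otimes W$ is injective, $\delta=0$.

Hence $f$ induces maps $\id_B\otimes\alpha$ and $\id_A\otimes\beta$ on the two ends of \eqref{ext}. Comparing extension classes we get $\beta\mu=\mu'\alpha$, so $\rho(f)=(\alpha,\beta)$ is a morphism $M\to M'$. The assignment $\rho$ is linear and functorial, so $\Phi(M)\simeq\Phi(M')$ implies $M\simeq M'$. If $\rho(f)=0$, then $f=i'up$ for some $u$, and the composite of two such maps vanishes.

Now let $M$ be indecomposable and let $e$ be an idempotent endomorphism of $\Phi(M)$. Replacing $e$ by $1-e$ if needed, we have $\rho(e)=0$, and so $e=e^2=0$.
\end{proof}

\subsection{Kronecker modules invariant under the general linear group}

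\begin{THM}\label{kronecker}
Let $\dim W\ge3$. There is a representation embedding $\Theta:\FMod_\Sigma\to\Rep_W$ such that every $\Theta(Z)$ is reduced and satisfies
\[
\gamma\Theta(Z)\simeq\Theta(Z)\qquad\text{for all }\gamma\in\GL(W).
\]
For $Z=(\bk^r,x,y)$, the module $\Theta(Z)$ is given by a tensor on fixed vector spaces which depends polynomially on $x$ and $y$.
\end{THM}

\begin{proof}
The proof has three steps.

\smallskip\noindent\textbf{Step 1.} \emph{Construct modules invariant under a group of block-diagonal matrices.}

Let $W'=W_1\oplus\dots\oplus W_5$ be a direct sum of five non-zero vector spaces. For a $\Sigma$-module $Z$, define surjections $q_1,\dots,q_5:Z\oplus Z\to Z$ by sending $(z,z')$ to
\[
z,\qquad z',\qquad z'-z,\qquad z'-xz,\qquad z'-yz.
\]
Let $\Xi(Z)\in\Rep_{W'}$ have spaces $Z\oplus Z$ and $W'^*\otimes Z$, with structure map
\[
w\otimes v\mapsto w\otimes q_j(v),\qquad w\in W_j^*,\quad v\in Z\oplus Z.
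\]
This module is reduced, and $\Xi$ is an exact functor.

If $(\alpha,\beta):\Xi(Z)\to\Xi(Z')$ is a morphism, then $\alpha$ maps $\ker q_j$ to $\ker q_j$ for each $j$. The first three conditions give $\alpha=\varphi\oplus\varphi$, and the last two say that $\varphi$ is $\Sigma$-linear. Then $\beta=\id\otimes\varphi$. So $\Xi$ is fully faithful.

If $\gamma\in\GL(W')$ preserves each $W_j$, then the identity of $Z\oplus Z$ and the automorphism of $W'^*\otimes Z$ induced by the transpose of $\gamma$ give an isomorphism $\Xi(Z)\simeq\gamma\Xi(Z)$.

\smallskip\noindent\textbf{Step 2.} \emph{Find a simple invariant module whose space of self-extensions has five invariant summands.}

Put $E=W^*$ and let $A\in\Rep_W$ be given by the multiplication $E\otimes S^5E\to S^6E$. It is reduced and $\GL(W)$-equivariant.

To see that $A$ is simple, let $t\ge1$ and suppose that $\alpha\in\End(S^tE)$ and $\beta\in\End(S^{t+1}E)$ satisfy $\beta(uf)=u\alpha(f)$ for all $u\in E$. For $h\in S^{t-1}E$ and $u,v\in E$ we have $v\alpha(uh)=u\alpha(vh)$. By unique factorization, $\alpha(uh)=u\alpha'(h)$ for a linear map $\alpha'$ independent of $u$. Descending in this way to degree zero, we find that $\alpha$ and $\beta$ are the same scalar.

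As for any quiver, $\Ext^1(A,A)$ is the cokernel of the natural map
\[
\End(S^5E)\oplus\End(S^6E)\to E^*\otimes S^5E^*\otimes S^6E,
\]
and this description is $\GL(W)$-equivariant. By Pieri's rule, all irreducible summands of the source have highest weights of the form $(j,0,\dots,0,-j)$. By the same rule, $S^5E^*\otimes S^6E$ is the sum of the representations of highest weights $(j+1,0,\dots,0,-j)$ with $0\le j\le5$. Since $\dim E\ge3$, tensoring with $E^*$ produces, among others, the five highest weights
\[
(j+1,0,\dots,0,-1,-j),\qquad 1\le j\le5.
\]
None of them occurs in the source. So $\Ext^1(A,A)$ contains a direct sum $W'=W_1\oplus\dots\oplus W_5$ of five non-zero subrepresentations.

\smallskip\noindent\textbf{Step 3.} \emph{Compose the two constructions.}

Let $\Phi:\Rep_{W'}\to\Rep_W$ be the functor of \S\ref{functor} for $W'\subset\Ext^1(A,A)$, and put $\Theta=\Phi\circ\Xi$. This is a representation embedding by Step 1 and Proposition \ref{embedding}. Its values are extensions of sums of copies of $A$, hence they are reduced. Each $\gamma\in\GL(W)$ defines an autoequivalence of $\Rep_W$ which fixes $A$ and acts on $W'$ by a block-diagonal matrix. So $\gamma\Theta(Z)\simeq\Theta(Z)$ by Lemma \ref{transport} and Step 1.

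Finally, represent the elements of $W'$ by tensors in $E^*\otimes S^5E^*\otimes S^6E$, by means of a linear section. Then the tensor of $\Theta(Z)$ is block triangular, with entries of degree at most one in $x$ and $y$.
\end{proof}

\begin{corol}\label{pair}
Let $\cA$ and $\cB$ be simple $G$-invariant ACM sheaves on $X$ with $\dim\Ext^1(\cB,\cA)\ge3$. If $\Hom(\cA,\cB)=0$ or $\cA=\cB$, then $X$ is $G$-wild.
\end{corol}

\begin{proof}
Take $W=\Ext^1(\cB,\cA)$ and $\Psi=\Phi\circ\Theta$. This is a representation embedding by Proposition \ref{embedding} and Theorem \ref{kronecker}, and it satisfies condition c) of Definition \ref{wild}. Its values are ACM. For $g\in G$, Lemma \ref{transport} gives $\gamma\in\GL(W)$ such that $g^*\Psi(Z)\simeq\Phi(\gamma\Theta(Z))\simeq\Psi(Z)$.
\end{proof}

\section{Invariant wildness from syzygies of the residue field}

In this section $X$ may be singular. All modules are graded, and $\Hom$ and $\Ext$ refer to morphisms and extensions of degree zero. Let $\omega$ be the canonical module of $R$, whose sheafification is $\omega_X$, and write
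\[
C^\vee=\bigoplus_t\Hom(C,\omega(t)).
\]
We use the following standard facts, see \cite[\S\S 3.3 and 3.6]{BH}. The functor $(-)^\vee$ is an exact duality on MCM modules. We have $\Ext^i(C,\omega(t))=0$ for $C$ MCM and $i>0$. The space $\Ext^i(\bk,\omega(t))$ is one-dimensional for $(i,t)=(m+1,0)$ and zero otherwise.

\begin{THM}\label{syzygy}
Assume that $m\ge2$ and that $\omega$ is generated in degrees at most $m-1$. Then $X$ is $\Lin(X)$-wild.
\end{THM}

We keep these hypotheses until the end of the section.

\subsection{The dual syzygy}

Let $F_\bullet$ be the minimal free resolution of $\bk$ over $R$. The module $F_j$ is generated in degrees at least $j$, and $\ker(F_m\to F_{m-1})$ is MCM. Let $N$ be the canonical dual of this kernel, and put $I=F_m^\vee$. Dualizing the resolution gives an exact sequence
\begin{equation}\label{approx}
0\to F_0^\vee\to\dots\to F_{m-1}^\vee\to I\xrightarrow{\ \pi\ }N\xrightarrow{\ \varepsilon\ }\bk\to0.
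\end{equation}
Thus $N$ is an MCM approximation of $\bk$ in the sense of Auslander and Buchweitz \cite{AB}. Set
\[
U=\ker\varepsilon,\qquad U'=\ker\pi.
\]
The module $I$ is a sum of twists $\omega(t)$ with $t\ge m$. So $I$ and $U$ are generated in negative degrees. In particular
\begin{equation}\label{tops}
\Hom(I,\bk)=0,\qquad\Hom(N,\bk)=\bk\varepsilon.
\end{equation}

\begin{lem}\label{basic}
Let $C$ be an MCM module.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\Ext^i(C,U(t))=\Ext^i(C,U'(t))=0$ for $i>0$ and all $t$. Hence $\varepsilon$ induces an isomorphism $\Ext^1(C,N)\simeq\Ext^1(C,\bk)$.
\item Every endomorphism of $N$ has the form $c\id_N+\pi h$, with $c\in\bk$ and $h:N\to I$.
\item If $\Ext^1(C',C)=0$ for all MCM modules $C'$, then $C$ is a direct sum of twists of $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{approx}, both $U$ and $U'$ have finite resolutions by sums of twists of $\omega$. This gives (i).

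If $f$ is an endomorphism of $N$, then $\varepsilon f=c\varepsilon$ by \eqref{tops}. So $f-c\id_N$ maps into $U$, and it lifts to $I$ because $\Ext^1(N,U')=0$. This proves (ii).

For (iii), dualize a free cover of $C^\vee$. We obtain an embedding of $C$ in a sum of twists of $\omega$, with MCM cokernel. It splits by assumption, and $\omega$ is indecomposable.
\end{proof}

\begin{rmk}\label{canonical}
An element of $\Lin(X)$ lifts to a graded automorphism of $R$, and so defines an autoequivalence $\sigma$ of the category of graded modules which induces its pull-back on sheaves. Canonical modules and minimal resolutions are unique up to isomorphism. Hence $\sigma$ carries \eqref{approx} to an isomorphic complex. In particular there are isomorphisms $\sigma I\simeq I$, $\sigma N\simeq N$ and $\sigma\bk\simeq\bk$ compatible with $\pi$ and $\varepsilon$.
\end{rmk}

In each of the next two subsections we define a space $W$ of extensions purely in terms of $\pi$ and $\varepsilon$, and we study the associated functor $\Phi$.

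\subsection{Canonical modules generated in low degrees}

Suppose first that $\omega$ is generated in degrees at most $m-2$. Then $U$ is generated in degrees at most $-2$. Let $W$ be the image of the map
\[
R_1^*=\Ext^1(\bk(1),\bk)\to\Ext^1(N(1),\bk)\simeq\Ext^1(N(1),N)
\]
induced by $\varepsilon$. This map is injective because $\Hom(U(1),\bk)=0$. So $W\simeq R_1^*$ has dimension $n+1\ge3$. We take $A=N$ and $B=N(1)$.

\begin{prop}\label{low}
If $M\in\Rep_W$ is indecomposable, then $\Phi(M)$ is the direct sum of an indecomposable module $E_M$ and of twists of $\omega$, in such a way that $E_M$ determines $M$ up to isomorphism.
\end{prop}

\begin{proof}
A Kronecker $W$-module $M$ is the same thing as a graded $R$-module $D$ concentrated in degrees $-1$ and $0$, with $D_{-1}=M_0$ and $D_0=M_1$. By the definition of $W$, there is a morphism from \eqref{ext} to
\[
0\to\bk\otimes M_1\to D\to\bk(1)\otimes M_0\to0
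\]
which is induced by $\varepsilon$ on both ends. Its middle component is surjective, and the kernel $K$ of this component fits into an exact sequence
\[
0\to U\otimes M_1\to K\to U(1)\otimes M_0\to0.
\]
So $K$ is generated in degrees at most $-2$, while $D$ vanishes in these degrees. For a graded module $C$, write $q(C)$ for its quotient by the submodule generated by the elements of degree at most $-2$. We have shown that $q(\Phi(M))\simeq D$.

The functor $q$ is additive and $D$ is indecomposable. Hence $\Phi(M)=E_M\oplus C$, with $E_M$ indecomposable, $q(E_M)\simeq D$ and $q(C)=0$. In particular $E_M$ determines $M$. Moreover $C$ is contained in $K$, so it is a direct summand of $K$. By Lemma \ref{basic}(i), $\Ext^1(C',K)=0$ for every MCM module $C'$. By Lemma \ref{basic}(iii), $C$ is a sum of twists of $\omega$.
\end{proof}

\subsection{The borderline case}

Suppose now that $\omega$ has a minimal generator of degree $m-1$. Degrees no longer separate $K$ from $D$ in the previous proof. We take instead $A=B=N$ and
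\[
W=\ker\bigl(\pi^*:\Ext^1(N,N)\to\Ext^1(I,N)\bigr).
\]

\begin{lem}\label{dimension}
We have $\dim W\ge\binom{n+1}{m-1}\ge3$.
\end{lem}

\begin{proof}
The groups $\Ext^1(\bk,\bk)$ and $\Ext^2(\bk,\bk)$ vanish, because $F_1$ and $F_2$ are generated in positive degrees. Together with Lemma \ref{basic}(i) this gives
\[
\Ext^1(N,N)\simeq\Ext^1(N,\bk)\simeq\Ext^1(U,\bk),\qquad\Ext^1(I,N)\simeq\Ext^1(I,\bk).
\]
So $W$ is the kernel of $\Ext^1(U,\bk)\to\Ext^1(I,\bk)$, that is, the cokernel of $\Hom(I,\bk)\to\Hom(U',\bk)$. By \eqref{tops} and the minimality of $F_\bullet$ we get
\[
W\simeq\Hom(U',\bk)\simeq\Hom(F_{m-1}^\vee,\bk).
\]
The bar complex shows that $\Tor_j^R(\bk,\bk)_j$ contains $\wedge^jR_1$. Hence $F_{m-1}^\vee$ has at least $\binom{n+1}{m-1}$ summands $\omega(m-1)$. By assumption, each of them has a minimal generator of degree zero. The last inequality holds since $2\le m\le n$.
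\end{proof}

The module $N$ need not be simple, so Proposition \ref{embedding} does not apply. The definition of $W$ allows us to correct the endomorphisms which are not scalar.

\begin{prop}\label{border}
If $M\in\Rep_W$ is reduced and indecomposable, then $\Phi(M)$ is the direct sum of an indecomposable module $E_M$ and of twists of $\omega$, in such a way that $E_M$ determines $M$ up to isomorphism.
\end{prop}

\begin{proof}
Call a morphism \emph{null} if it factors through a direct sum of copies of $I$. Null morphisms form an ideal. Let $M$ and $M'$ be reduced. We will use two lifting properties.
\begin{itemize}
\item Since $\Ext^1(N,I)=0$, any morphism $h$ from $N\otimes M_1$ to a sum of copies of $I$ extends along $i$ to a morphism $\tilde h$ defined on $\Phi(M)$.
\item Since $\pi^*W=0$, there is $\tilde\pi:I\otimes M'_0\to\Phi(M')$ with $p'\tilde\pi=\pi\otimes\id$.
\end{itemize}

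Let $f:\Phi(M)\to\Phi(M')$ be a morphism. By Lemma \ref{basic}(ii) we can write
\[
p'fi=\id_N\otimes\delta+(\pi\otimes\id)h,
\]
with $\delta:M_1\to M'_0$. The pull-back of the class $\mu'$ vanishes along $p'fi$ and along $\pi\otimes\id$. So $\mu'\delta=0$, and $\delta=0$ because $M'$ is reduced. Therefore $f_0=f-\tilde\pi\tilde h$ satisfies $p'f_0i=0$. Write the maps induced by $f_0$ on the quotients and on the submodules of \eqref{ext} as
\[
\id_N\otimes\alpha+(\pi\otimes\id)h_0,\qquad\id_N\otimes\beta+(\pi\otimes\id)h_1.
\]
Then
\[
f_1=f_0-\tilde\pi h_0p-i'(\pi\otimes\id)\tilde h_1
\]
differs from $f$ by a null morphism, and it induces exactly $\id_N\otimes\alpha$ and $\id_N\otimes\beta$. Hence $\rho(f)=(\alpha,\beta)$ is a morphism $M\to M'$.

Let us check that $\rho(f)$ depends only on $f$. Applying $\Hom(-,\bk)$ to \eqref{ext} and using \eqref{tops}, we obtain an exact sequence
\[
0\to M_0^*\to\Hom(\Phi(M),\bk)\to M_1^*\to\Ext^1(N,\bk)\otimes M_0^*.
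\]
By Lemma \ref{basic}(i), $W$ embeds in $\Ext^1(N,\bk)$. The last map is then the transpose of the surjection $W^*\otimes M_0\to M_1$, so it is injective. Thus $\Hom(\Phi(M),\bk)=M_0^*$, and $\alpha$ is the transpose of $\Hom(f_1,\bk)$. By \eqref{tops} the functor $\Hom(-,\bk)$ kills null morphisms, so $\alpha$ is also the transpose of $\Hom(f,\bk)$. Since $M$ is reduced, $\alpha$ determines $\beta$. It follows that $\rho$ is well defined, linear and functorial.

If $\rho(f)=0$, then $f_1=i'up$ for some $u$. So the composite of two morphisms killed by $\rho$ is null.

Now let $M$ be indecomposable, and decompose $\Phi(M)$ into indecomposable summands. The images under $\rho$ of the corresponding projectors are orthogonal idempotents with sum $\id_M$. So exactly one of them is $\id_M$, and the others vanish. Let $E_M$ be the distinguished summand, and let $e$ be the projector onto the sum of the others. As $\rho(e)=0$, the morphism $e=e^2$ is null. Its image is thus a direct summand of a sum of copies of $I$, hence a sum of twists of $\omega$.

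Finally, an isomorphism $E_M\simeq E_{M'}$ gives morphisms $f:\Phi(M)\to\Phi(M')$ and $g:\Phi(M')\to\Phi(M)$ with $gf=1-e$ and $fg=1-e'$. Then $\rho(f)$ and $\rho(g)$ are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{syzygy}]
In both cases $\dim W\ge3$, so Theorem \ref{kronecker} provides $\Theta$. Let $\Psi(Z)$ be the sheafification of the MCM module $\Phi(\Theta(Z))$. The functor $\Psi$ is exact. Conditions a) and b) of Definition \ref{wild} follow from Propositions \ref{low} and \ref{border}, and c) follows from the last assertion of Theorem \ref{kronecker}.

Let $\sigma$ be the autoequivalence attached to an element of $\Lin(X)$. The isomorphisms of Remark \ref{canonical} are compatible with $\pi$ and $\varepsilon$, so they preserve $W$ and induce some $\gamma\in\GL(W)$. By Lemma \ref{transport} and Theorem \ref{kronecker},
\[
\sigma\Phi(\Theta(Z))\simeq\Phi(\gamma\Theta(Z))\simeq\Phi(\Theta(Z)).\qedhere
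\]
\end{proof}

\begin{rmk}
The hypothesis $m\ge2$ cannot be dropped. An elliptic normal curve falls in the borderline case, and for it the computation of Lemma \ref{dimension} gives $\dim W=1$.
\end{rmk}

\section{Varieties of minimal degree}\label{minimal}

A smooth non-degenerate variety of minimal degree $n-m+1$ is a linear space, a quadric, the Veronese surface in $\PP^5$, a rational normal curve, or a rational normal scroll of dimension at least two, see \cite{EHa}. Only the scrolls need further study.

\subsection{Wild scrolls}

Let $X=\PP(\bigoplus_{j=1}^m\cO_{\PP^1}(a_j))$, with $m\ge2$ and all $a_j\ge1$, and assume that the degree $d=\sum a_j$ is at least $3$. Let $H$ be the hyperplane class and $F$ the class of a fibre. We use the same line bundles as in \cite{FM} and \cite[\S 7]{FP}:
\begin{equation}\label{lines}
\cA=\cO_X(H-F),\qquad\cB=\cO_X((d-1)F).
\end{equation}

\begin{prop}\label{scroll}
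If $m\ge3$ or $d\ge5$, then $X$ is $\Lin(X)$-wild.
\end{prop}

\begin{proof}
The canonical class is $-mH+(d-2)F$, and the Picard group is torsion-free. So $\Lin(X)$ fixes $F$, and $\cA$ and $\cB$ are invariant. Projecting to $\PP^1$ and using Serre duality, one sees that $\cO_X(bF)$ is ACM for $-1\le b\le d-1$. Hence $\cA$ and $\cB$ are ACM. Restriction to the fibres gives $\Hom(\cA,\cB)=0$. Finally
\[
\dim\Ext^1(\cB,\cA)=\sum_{j=1}^mh^1(\cO_{\PP^1}(a_j-d))=(m-1)d-m.
\]
Since $d\ge m$, this is at least $3$ under our assumption, and Corollary \ref{pair} applies.
\end{proof}

\subsection{The homogeneous quartic scroll}

The remaining scrolls have $(a_1,a_2)$ equal to $(1,2)$, $(1,3)$ or $(2,2)$. The first two contain a curve of negative self-intersection, so they are not homogeneous. The third is $\PP^1\times\PP^1$, with $\cO_X(H)=\cO(2,1)$ and $\cO_X(F)=\cO(1,0)$. A semisimple group acting transitively on it acts through the whole of $\PGL_2\times\PGL_2$.

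\begin{prop}\label{quartic}
On this surface, up to twist and with finitely many exceptions, the indecomposable homogeneous ACM bundles consist of two bundles of each odd rank.
\end{prop}

\begin{proof}
The bundles \eqref{lines} are $\cA=\cO(1,1)$ and $\cB=\cO(3,0)$. Faenzi and Malaspina \cite{FM} proved that, up to twist and with finitely many exceptions, every indecomposable ACM bundle on $X$ is an extension of $\cB^b$ by $\cA^a$. Such an extension is $\Phi(M)$ for a Kronecker module over the two-dimensional space
\[
W=\Ext^1(\cB,\cA)=\HH^1(\cO_{\PP^1}(-2))\otimes\HH^0(\cO_{\PP^1}(1)).
\]
By Proposition \ref{embedding}(i), the indecomposable bundles of this form correspond bijectively to the indecomposable modules $M$. They all have the same slope, so no two of them differ by a twist.

By Kronecker's classification there is one indecomposable module for each $(a,b)$ with $|a-b|=1$. By uniqueness it is $\GL(W)$-invariant, so its bundle is homogeneous by Lemma \ref{transport}. The other indecomposable modules have $a=b$, and for each $a\ge1$ they are parametrized, compatibly with $\GL(W)$, by the projective line of $W$. The second factor $\PGL_2$ acts transitively on this line. Hence none of the corresponding bundles is homogeneous.
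\end{proof}

\section{Varieties of higher degree}\label{higher}

\subsection{Generators of the canonical module}

The next lemma is a form of Green's $K_{p,1}$ theorem \cite{Gre}. We include a short proof.

\begin{lem}\label{generators}
Let $X\subset\PP^n$ be an integral non-degenerate ACM variety which is not of minimal degree. Then $\omega$ is generated in degrees at most $m-1$.
\end{lem}

\begin{proof}
Let $S$ be the coordinate ring of $\PP^n$ and put $c=n-m\ge1$. The last term of the minimal resolution of $R$ over $S$ is a sum of modules $S(-c-s)$ with $s\ge1$, and such a summand corresponds to a generator of $\omega$ of degree $m+1-s$. So we must show that the Betti number $\beta_{c,c+1}(X)$ vanishes.

As $X$ is ACM, it has the same Betti numbers as a general zero-dimensional linear section $Y\subset\PP^c$. By the general position theorem, $Y$ consists of $\deg X\ge c+2$ points in linearly general position. Choose $Y'\subset Y$ with $c+2$ points. Then $Y'$ has $h$-vector $(1,c,1)$ and the Cayley-Bacharach property, so it is arithmetically Gorenstein by \cite{DGO}. Its resolution therefore ends with a single generator of degree $c+2$, and $\beta_{c,c+1}(Y')=0$.

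Let $V$ be the space of linear forms on $\PP^c$. If the ideal $J$ of a subscheme contains no linear forms, then $\beta_{c,c+1}$ is the dimension of the kernel of the Koszul map
\[
\wedge^{c-1}V\otimes J_2\to\wedge^{c-2}V\otimes J_3.
\]
This kernel grows with $J$. Hence $\beta_{c,c+1}(Y)\le\beta_{c,c+1}(Y')=0$.
\end{proof}

Together with Theorem \ref{syzygy}, this gives a statement in which no smoothness is required.

\begin{corol}\label{nonminimal}
Every integral non-degenerate ACM variety $X$ of dimension at least two which is not of minimal degree is $\Lin(X)$-wild.
\end{corol}

\subsection{Proof of Theorem \ref{general}}

If $X$ is $\Lin(X)$-wild, it is $G$-wild for every subgroup $G$. So, for $m\ge2$, Corollary \ref{nonminimal} and Proposition \ref{scroll} prove wildness outside the stated list.

Let $X$ be a smooth ACM curve of genus $g$. If $g\le1$, it is a rational or elliptic normal curve. If $g\ge2$, let $\cB$ be the kernel of the evaluation map
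\[
\HH^0(\omega_X^{\otimes3})\otimes\cO_X\to\omega_X^{\otimes3}.
\]
This bundle is $\Lin(X)$-invariant and, like every bundle on a curve, it is ACM. The kernel bundle of a line bundle of degree at least $2g+1$ is stable \cite{EL}, so $\cB$ is simple. Its rank is $r=5g-6$, and Riemann-Roch gives $\dim\Ext^1(\cB,\cB)=r^2(g-1)+1\ge3$. So Corollary \ref{pair} applies with $\cA=\cB$.

Conversely, on linear spaces, smooth quadrics, rational normal curves, the Veronese surface and the cubic surface scroll there are finitely many indecomposable ACM bundles up to twist, see \cite{EHe}. On elliptic curves \cite{Ati} and on smooth quartic surface scrolls \cite{FM}, families of pairwise non-isomorphic indecomposable ACM bundles have dimension at most one. By Lemma \ref{families}, none of these varieties is $G$-wild. \qed

\subsection{Proof of the main theorem}

Let $X=G/P$ be embedded by a complete ample linear system. Then $X$ is smooth, non-degenerate and ACM \cite{Ram}, and $G$ acts through $\Lin(X)$. By Theorem \ref{general} and Lemma \ref{families} we are in case (iii), unless $X$ belongs to the list of that theorem. The rational homogeneous members of the list are the varieties of case (i) and the scroll of case (ii). In case (i) there are finitely many indecomposable ACM bundles up to twist, and case (ii) follows from Proposition \ref{quartic}. \qed

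\end{document}
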